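# Tight Parameterized Approximation of k-Median and k-Means with Any Number of Outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic $(1+2/e+\varepsilon)$- and $(1+8/e+\varepsilon)$-approximations for metric $k$-median and $k$-means with $m$ outliers, in time $f(k,\varepsilon)\,n^{O(1)}$ for arbitrary $m$. Neither the number of centers nor the number of outliers is violated. Both ratios are optimal under Gap-ETH. They were previously achieved only in time exponential in $m$, and the best ratios in time $f(k,\varepsilon)\,n^{O(1)}$ were about $6.994$ and $53.002$. This answers a question of Agrawal, Inamdar, Saurabh and Xue. We also obtain $(1+\varepsilon)$-approximations in doubling, minor-free and Euclidean metrics. The starting point is the farthest-point sampling of Ding, Yu and Wang.

## 1. Introduction

The input consists of clients $C$, facilities $F$, a metric $d$ on $C\cup F$, and integers $k\ge1$ and $0\le m<|C|$. Co-located points are allowed. Put $n=|C|+|F|$ and $M=|C|-m$, and fix a constant $p\ge1$.

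The cost of $S\subseteq F$ is the sum of the $M$ smallest values $d(x,S)^p$ over $x\in C$. In *$(k,p)$-clustering with outliers* we minimize this cost subject to $|S|\le k$. The cases $p=1$ and $p=2$ are $k$-median and $k$-means with outliers. The problem goes back to Charikar et al. [6].

### Previous results

Without outliers, Cohen-Addad, Gupta, Kumar, Lee and Li [9] obtained the ratios $1+2/e+\varepsilon$ and $1+8/e+\varepsilon$ in time $(k/\varepsilon)^{O(k)}n^{O(1)}$. They also showed that, under Gap-ETH, no $f(k)n^{O(1)}$-time algorithm achieves a constant below $1+2/e$ or $1+8/e$, respectively. A recent preprint [22] claims $1+2/e+\varepsilon$ in polynomial time for $k$-median without outliers.

With outliers, the first constant factor is due to Chen [7]. The best results we know of are below.

| Source | $k$-median | $k$-means | Time |
|---|---|---|---|
| [21, 15] | $6.994+\varepsilon$ | $53.002+\varepsilon$ | polynomial for fixed $\varepsilon$ |
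| [14] | $3+\varepsilon$ | $9+\varepsilon$ | $((k+m)/\varepsilon)^{O(k)}n^{O(1)}$ |
| [2, 19] | $1+2/e+\varepsilon$ | $1+8/e+\varepsilon$ | $((k+m)/\varepsilon)^{O(m)}(k/\varepsilon)^{O(k)}n^{O(1)}$ |
| **This paper** | $1+2/e+\varepsilon$ | $1+8/e+\varepsilon$ | $2^{\mathrm{poly}(k/\varepsilon)}n^{O(1)}$ |

When $m=n^{\Omega(1)}$, the time bounds in the two middle rows are $n^{\Omega(k)}$ or worse, as for exhaustive search. Agrawal, Inamdar, Saurabh and Xue [2] asked whether the outlier-free guarantees can be matched in time that is fixed-parameter tractable in $k$ and $\varepsilon$ alone.

Structured metrics have the same limitation. Known approximation schemes open $(1+\varepsilon)k$ centers [13], discard $(1+O(\varepsilon))m$ clients [8], take time exponential in $m$ [2], or raise $m$ to a power that grows with $k$ [12, 24]. Coreset-based schemes such as [4] inherit a dependence on $m$, since coresets with $m$ outliers need $\Omega(m)$ points [17].

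### New results

**Theorem 1.** For every $m$, $(k,p)$-clustering with outliers has a deterministic $\big(1+\frac{3^p-1}{e}+\varepsilon\big)$-approximation running in time
$$2^{O((k/\varepsilon)^2\log^2(k/\varepsilon))}\,n^{O(1)}.$$

By [9], this ratio is optimal for $p=1,2$ under Gap-ETH.

**Theorem 2.** For every $m$, a randomized algorithm finds a $(1+\varepsilon)$-approximation with high probability in time $2^{\mathrm{poly}(k,1/\varepsilon,\kappa)}n^{O(1)}$ in each of the following cases, where $\kappa\ge1$.

- **(a)** The metric has doubling dimension at most $\kappa$.
- **(b)** The balls of the metric have VC-dimension at most $\kappa$.
- **(c)** $C$ and $F$ are finite subsets of a Euclidean space of any dimension (take $\kappa=1$).

Case (b) includes shortest-path metrics of planar and minor-free graphs. Indeed, balls in a graph with no $K_h$ minor have VC-dimension at most $h-1$ [5]. Rational edge lengths are handled by scaling and subdividing, taking $h\ge4$.

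**Corollary 3.** For $k$-median and $k$-means with outliers and centers anywhere in $\mathbb R^D$, a $(1+\varepsilon)$-approximation can be found with high probability in time $2^{\mathrm{poly}(k/\varepsilon)}|C|^{O(1/\varepsilon)}D$.

### Approach and credit

For $k$-center, Ding, Yu and Wang [11] replace the farthest point in Gonzalez's algorithm by a uniform sample from the $(1+\varepsilon)m$ farthest points. The window is wide enough to contain many useful points and narrow enough for sampling to find one. The price is $\varepsilon m$ additional outliers.

We use this step inside a *container*, a union of a few cheap clusters chosen greedily. There the window size can depend on the set we want to hit rather than on $m$. This lets us locate the optimal centers whose clusters meet the container significantly (Sections 3 and 4).

The parts of optimal clusters outside the container are replaced by other clients, chosen greedily. These replacements can collide, leaving too few clients served. The main new step, Lemma 8, repairs this loss exactly. Among $O(\log n)$ successive rounds of replacement, some round loses no more optimal clients than the later rounds collect. Either those later clients are cheap to serve, or we make one of a bounded number of progress steps.

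Greedy selection of large clusters appears in [6]. Confining centers to balls appears in [9, 1]. Maximizing a submodular improvement over a factor-3 backup is from [9], and we implement it with the tabular greedy method of Streeter, Golovin and Krause [23].

## 2. Preliminaries

Constants in $O(\cdot)$ depend only on $p$, and arithmetic has unit cost. Assume that $k\le n$ and that $1/\varepsilon$ is an integer at least $2$. We prove ratios of the form $\alpha+O(\varepsilon)$, and rescaling $\varepsilon$ gives the theorems. Balls are closed.

Fix an optimal solution $S^*=\{o_1,\dots,o_k\}$, with repetitions allowed. Let $O$ consist of the $M$ clients nearest to $S^*$, partitioned into $O_1,\dots,O_k$ by nearest center. For $Y\subseteq O$ write $c(Y)=\sum_{x\in Y}d(x,S^*)^p$, so that $\mathrm{OPT}=c(O)$. Let $\lambda=\max_{x\in O}d(x,S^*)$. Then
$$\text{every client $x$ with } d(x,S^*)<\lambda \text{ belongs to } O. \tag{1}$$

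If $\mathrm{OPT}=0$, the problem is easy. The sets $\{x\in C:d(x,s)=0\}$, for $s\in F$, are pairwise equal or disjoint, and we take up to $k$ largest distinct ones.

So assume $\lambda>0$. Then $\lambda$ is one of at most $n^2$ distances, and $\lambda^p\le \mathrm{OPT}\le n\lambda^p$. We try polynomially many possibilities and return the cheapest solution found. Hence we may assume that we know $\lambda$ and a number $U$ with $\mathrm{OPT}\le U\le2\,\mathrm{OPT}$. Put
$$\delta=\varepsilon U/k,\qquad L=\lceil\log_2n\rceil+1.$$
Powers of $L$ are harmless, since for every integer $t\ge1$,
$$L^t\le t!\,e^L\le t^t\cdot O(n^2). \tag{2}$$

**Stars.** A *star* is a pair $(s,P)$ with $s\in F$ and $P\subseteq C\cap\mathrm{Ball}(s,\lambda)$ whose cost $\sum_{x\in P}d(x,s)^p$ is at most $U$. The set $P$ may be empty. A set of clients has *width $N$* if it is given as the union of the client sets of at most $N$ stars.

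For $\emptyset\ne G\subseteq F$, $b\in[0,U]$ and $Z\subseteq C$, let $\mathrm{Best}(G,b,Z)$ be a star $(s,P)$ maximizing $|P|$ subject to $s\in G$, $P\cap Z=\emptyset$ and cost at most $b$. It is found by sorting the clients for each $s$. Comparing it with the star $(o_i,O_i\setminus Z)$ gives
$$o_i\in G\ \text{ and }\ b\ge c(O_i\setminus Z)\quad\Longrightarrow\quad |P|\ge|O_i\setminus Z|. \tag{3}$$

## 3. Sampling from the farthest clients of a container

Let $K\neq\emptyset$ have width $N$, and let $A$ be the set of centers of its stars. Then $d(x,A)\le\lambda$ for all $x\in K$, and $\sum_{x\in K}d(x,A)^p\le NU$.

For $0\le j<L$, let $T_j$ consist of the $\min\{2^j,|K|\}$ clients of $K$ farthest from $A$. For $a\in A$, let $\nu(a)$ be a client nearest to $a$.

> **Sample$(K)$.** With probability $1/2$, return $\nu(a)$ for a uniform $a\in A$. Otherwise choose $j$ uniformly and return a uniform element of $T_j$.

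**Lemma 4.** Let $0<\eta\le1$. For nonempty $W\subseteq K$, put
$$\mathrm{err}(W)=2\min\{\lambda,(\eta U/|W|)^{1/p}\}.$$

**(a)** For every such $W$ there is a map $\pi:W\to C$ with $d(x,\pi(x))\le\mathrm{err}(W)$ for all $x\in W$, such that for every client $y$,
$$\Pr[\mathrm{Sample}(K)=y]\ \ge\ \frac{\eta}{4NL}\cdot\frac{|\pi^{-1}(y)|}{|W|}.$$

**(b)** In deterministic polynomial time one can compute a list of $O(NL^2/\eta)$ clients with the following property. For every such $W$ and every $o\in F$, some listed $y$ satisfies
$$d(y,o)\le\max_{x\in W}d(x,o)+\mathrm{err}(W).$$

*Proof.* (a) Let $h=N|W|/\eta\ge1$, and let $j\ge0$ be least with $2^j\ge\min\{h,|K|\}$. Then $j<L$ and $|T_j|\le2h$. For $x\in W\cap T_j$ put $\pi(x)=x$.

If $x\in W\setminus T_j$, then $T_j\ne K$, so $|T_j|\ge h$. Therefore $d(x,A)^p\le NU/h=\eta U/|W|$. Put $\pi(x)=\nu(a)$, where $a\in A$ is nearest to $x$. Then $d(x,\pi(x))\le2d(x,A)\le\mathrm{err}(W)$.

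The probability bound follows by comparing
$$\Pr[\mathrm{Sample}(K)=y]\ge\frac{\mathbf 1[y\in T_j]}{4Lh}+\frac{\mathbf 1[y\in\nu(A)]}{2N}$$
with $|\pi^{-1}(y)|\le\mathbf 1[y\in T_j]+|W|\,\mathbf 1[y\in\nu(A)]$.

(b) For each $j$, consider the sets $T_j\cap\mathrm{Ball}(s,r)$, with $s\in F$ and $r\ge0$, that have size at least $\eta|T_j|/(2N)$. There are at most $n^2$ of them. In any subfamily, some client lies in at least an $\eta/(2N)$ fraction of the sets. Hence the greedy algorithm hits all of them with $O(NL/\eta)$ clients. List these hitting sets together with $\nu(A)$.

Given $W$, take $j$ as in (a). If some $x\in W$ lies outside $T_j$, then $y=\pi(x)\in\nu(A)$ works. Otherwise the smallest ball around $o$ containing $W$ contains at least $|W|\ge\eta|T_j|/(2N)$ points of $T_j$, so it contains a listed client. ∎

## 4. Locating the optimal centers

We maintain nonempty *regions* $F_1,\dots,F_k\subseteq F$. They are *valid* if $o_i\in F_i$ for every $i$. Define
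$$\varphi(x)=\min_i\max_{s\in F_i}d(x,s),\qquad \Delta_i=\max_{s\in F_i}d(s,o_i).$$
The algorithm can compute $\varphi$. The numbers $\Delta_i$ are used only in the analysis. If $S$ contains a facility from every region, then $d(x,S)\le\varphi(x)$ for all $x$.

For $K\subseteq C$, let
$$W_i(K)=\{x\in O_i\cap K:\ d(x,o_i)<\Delta_i/(2+\varepsilon)\}.$$
The regions are *settled on $K$* if they are valid and
$$|W_i(K)|\,(2\Delta_i)^p\le\delta\quad\text{for all } i.$$
Regions settled on $K$ are also settled on every subset of $K$.

**Lemma 5.** If the regions are settled on $K$, then every $Y\subseteq O\cap K$ satisfies
$$\sum_{x\in Y}\varphi(x)^p\le(3+\varepsilon)^pc(Y)+\varepsilon U.$$

*Proof.* For $x\in O_i\cap K$ we have $\varphi(x)\le d(x,o_i)+\Delta_i$. This is at most $(3+\varepsilon)d(x,o_i)$ outside $W_i(K)$, and at most $2\Delta_i$ inside it. The sets $W_i(K)$ contribute at most $k\delta=\varepsilon U$ in total. ∎

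For $O_i\ne\emptyset$ put $\rho_i=(U/|O_i|)^{1/p}$, and note that $\rho_i\ge\lambda/n$. A *refinement* replaces one region $F_i$ by a nonempty subset $F_i'$. Write $\Delta_i'$ for the new value of $\Delta_i$. The refinement is *proper* if $o_i\in F_i'$, $O_i\ne\emptyset$, $\Delta_i>\varepsilon\rho_i/(2k)$, and
$$\Delta_i'\le\begin{cases}10\rho_i&\text{if }10\rho_i<\Delta_i<\lambda/3,\\ \min\{6\lambda,(1-\varepsilon/5)\Delta_i\}&\text{otherwise.}\end{cases}$$

**Lemma 6.** Any sequence of proper refinements has length at most $J=O((k/\varepsilon)\log(k/\varepsilon))$.

*Proof.* Fix $i$. The value $\Delta_i$ never increases. Count the refinements of $F_i$ by their starting value:

- at most one has $\Delta_i>6\lambda$;
- $O(1/\varepsilon)$ have $\lambda/3\le\Delta_i\le6\lambda$;
- at most one has $10\rho_i<\Delta_i<\lambda/3$;
- $O(\varepsilon^{-1}\log(k/\varepsilon))$ have $\varepsilon\rho_i/(2k)<\Delta_i\le10\rho_i$.

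These ranges cover all possibilities. Sum over $i$. ∎

**Lemma 7.** Given regions and a set $K$ of width $N$, one can list $(NLk/\varepsilon)^{O(1)}$ refinements in deterministic time $(Nn/\varepsilon)^{O(1)}$ so that the following holds. If the regions are valid but not settled on $K$, some listed refinement is proper.

*Proof.* Let $\mathcal R$ consist of the numbers $3\lambda(1+\varepsilon/10)^{-j}$, for integers $j\ge0$, that are at least $\varepsilon\lambda/(6n^2)$. Then $|\mathcal R|=(L/\varepsilon)^{O(1)}$. For every $r^*\in[\varepsilon\lambda/(6n^2),3\lambda]$ there is $r\in\mathcal R$ with
$$r^*\le r\le\min\{3\lambda,(1+\varepsilon/10)r^*\}. \tag{4}$$

For each $i$, list all nonempty sets $F_i\cap\mathrm{Ball}(y,r)$, where $r\in\mathcal R$ and $y$ comes from one of two sources. An empty container contributes no points.

1. The list of Lemma 4(b) for $K$, with $\eta=(\varepsilon/k)(\varepsilon/80)^p$.
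2. Fix any $s\in F_i$ and put $Q=C\cap\mathrm{Ball}(s,2\lambda/3)$. For $kL$ steps, choose a largest star consisting of still uncovered clients of $Q$. Take the list of Lemma 4(b) for the union of these stars, with $\eta=1/2$.

If $d(y,o_i)\le r$, the listed refinement retains $o_i$ and has $\Delta_i'\le2r$.

Suppose now that the regions are valid and $|W_i(K)|(2\Delta_i)^p>\delta$ for some $i$. Then $W_i(K)$ is a nonempty subset of $O_i$, and
$$\Delta_i>\tfrac12(\varepsilon/k)^{1/p}\rho_i\ge\frac{\varepsilon\rho_i}{2k}\ge\frac{\varepsilon\lambda}{2n^2}.$$

*Case 1: $10\rho_i<\Delta_i<\lambda/3$.* Every $x\in Q$ has $d(x,o_i)\le2\lambda/3+\Delta_i<\lambda$, so $Q\subseteq O$ by (1). Every subset of $Q$ is therefore a union of $k$ stars. Each greedy step in source 2 covers at least a $1/k$ fraction of what remains. Since $ne^{-L}<1$, the $kL$ stars cover $Q$.

Let $W=O_i\cap\mathrm{Ball}(o_i,2\rho_i)$. Markov's inequality gives $|W|\ge|O_i|/2$. Also $W\subseteq Q$, because $2\rho_i+\Delta_i<2\lambda/3$. With $\eta=1/2$ we have $\mathrm{err}(W)\le2\rho_i$, so source 2 contains a point $y$ with $d(y,o_i)\le4\rho_i$. Applying (4) with $r^*=4\rho_i$ gives $\Delta_i'\le10\rho_i$.

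*Case 2: otherwise.* Let $W=W_i(K)$. Since $U/|W|<(k/\varepsilon)(2\Delta_i)^p$, source 1 has $\mathrm{err}(W)\le\min\{2\lambda,\varepsilon\Delta_i/20\}$. Every $x\in W$ satisfies $d(x,o_i)\le\lambda$ and
$$d(x,o_i)<\Delta_i/(2+\varepsilon)\le(1/2-\varepsilon/5)\Delta_i.$$
So source 1 contains a point $y$ with
$$d(y,o_i)\le r^*:=\min\{3\lambda,(1/2-3\varepsilon/20)\Delta_i\}.$$
Here $r^*\ge\min\{3\lambda,\Delta_i/3\}$, so (4) applies. It gives $\Delta_i'\le6\lambda$ and
$$\Delta_i'\le(1+\varepsilon/10)(1-3\varepsilon/10)\Delta_i\le(1-\varepsilon/5)\Delta_i.\qquad∎$$

## 5. Serving the required number of clients

A *state* consists of a container $B\subseteq C$ and regions $F_1,\dots,F_k$.

For $B\subseteq Z\subseteq C$, a *proposal outside $Z$* consists of $k$ stars $(s_i,P_i)$ such that $s_i\in F_i$ and the sets $Z,P_1,\dots,P_k$ are pairwise disjoint. Its center set is $S=\{s_1,\dots,s_k\}$.

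A *rule of size $H$* maps each such $Z$ to a list of at most $H$ proposals outside $Z$. Let $Z^+$ be the union of $Z$ with the client sets of all stars in that list.

For $\alpha\ge1$, the rule is *$\alpha$-good* if, for every such $Z$, some listed proposal has all three of the following properties.

- **(P1)** $|P_i|\ge|O_i\setminus Z^+|$ for every $i$.
- **(P2)** The $k$ stars have total cost at most $c(O\setminus B)+\varepsilon U$.
- **(P3)** Some $X\subseteq B$ with $|X|=|O\cap B|$ satisfies $\sum_{x\in X}d(x,S)^p\le\alpha\,c(O\cap B)+O(\varepsilon U)$.

We construct good rules in Sections 6 and 7. These properties alone do not account for $M$ clients: the shortfall can be $|O\cap(Z^+\setminus Z)|$.

To repair it, we apply the same rule $L$ times. *Running a block* means computing $Z_0=B$ and $Z_t=Z_{t-1}^+$ for $t=1,\dots,L$, and recording the center sets of all proposals produced.

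**Lemma 8.** Run a block with an $\alpha$-good rule, and let $K=Z_L$. Suppose that the regions are settled on $K$ and that $c(O\cap(K\setminus B))\le\varepsilon U$. Then some recorded center set has cost at most $\alpha\,\mathrm{OPT}+O(\varepsilon U)$.

*Proof.* Let $a_t=|O\cap(K\setminus Z_t)|$, so that $a_0\le n$ and $a_L=0$. Some $t\in\{1,\dots,L\}$ has
$$a_{t-1}\le2a_t.$$
Otherwise $a_{t-1}\ge2a_t+1$ for all $t$, which gives $a_0\ge2^L-1>n$.

For this $t$, take a proposal outside $Z_{t-1}$ satisfying (P1)–(P3), with its sets $S$ and $X$. Put
$$Y=O\cap\big((Z_{t-1}\setminus B)\cup(K\setminus Z_t)\big).$$
Since $X\subseteq B$ and $P_i\subseteq Z_t\setminus Z_{t-1}$, the sets $X,Y,P_1,\dots,P_k$ are pairwise disjoint. Their total size is at least
$$|O\cap Z_{t-1}|+a_t+|O\setminus Z_t|=M-(a_{t-1}-a_t)+a_t\ge M.$$

Serve all these clients from $S$. Since $c(Y)\le\varepsilon U$ and $d(x,S)\le\varphi(x)$, Lemma 5 shows that $Y$ costs $O(\varepsilon U)$. By (P2) and (P3), the other clients cost at most
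$$\alpha\,c(O\cap B)+c(O\setminus B)+O(\varepsilon U)\le\alpha\,\mathrm{OPT}+O(\varepsilon U).\qquad∎$$

**The algorithm.** Explore a tree with $I=J+1/\varepsilon+1$ levels. The root has $B=\emptyset$ and $F_1=\dots=F_k=F$. At each node, do the following.

1. Build a rule for the current state and run a block, obtaining $K=Z_L$.
2. Create a child with container $K$ and unchanged regions.
3. For each refinement that Lemma 7 lists for $K$, create a child with container $K$ and the refined regions.

Return the cheapest recorded center set.

**Proposition 9.** Suppose all rules have size at most $H$. Then every container has width $N=ILHk$, and the tree has $(HLk/\varepsilon)^{O(I)}$ nodes.

Suppose also that, whenever the regions are settled on $B$, the rule is $\alpha$-good with probability at least $\sigma$, using fresh randomness at each node. Then the algorithm returns an $(\alpha+O(\varepsilon))$-approximation with probability at least $\sigma^I$.

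*Proof.* A block adds at most $LHk$ stars, which gives the width bound. Lemma 7 then bounds the number of children by $(HLk/\varepsilon)^{O(1)}$.

For the second claim, follow a path from the root. After the block at a node has been run, proceed as follows.

- If the regions are not settled on $K$, move to a child given by a proper refinement.
- Otherwise, if $c(O\cap(K\setminus B))>\varepsilon U$, move to the child with unchanged regions.
- Otherwise stop.

The regions stay valid, so Lemma 7 supplies the required child in the first case. That case occurs at most $J$ times by Lemma 6. The second case occurs at most $1/\varepsilon$ times, because containers only grow and $c(O)\le U$. Hence the path stops within $I$ levels.

Condition successively on the history of the path. With probability at least $\sigma^I$, the rule is good at every visited node whose regions are settled on its container $B$. At the last node the regions are settled on $K\supseteq B$. So its rule is good, and Lemma 8 applies. ∎

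## 6. General metrics: proof of Theorem 1

Fix a state. For an integer $0\le u\le|B|$ and $S\subseteq F$, let $g_u(S)$ be the sum of the $u$ smallest values of
$$\min\{\varphi(x),d(x,S)\}^p,\qquad x\in B,$$
where $d(x,\emptyset)=\infty$.

**Lemma 10.** The function $-g_u$ is monotone nondecreasing and submodular.

*Proof.* Let $n_\xi(S)$ count the clients $x\in B$ with $\min\{\varphi(x),d(x,S)\}^p\le\xi$. This is a constant plus a coverage function. Its truncation $\min\{u,n_\xi(S)\}$ is therefore monotone and submodular. Finally,
$$g_u(S)=\int_0^\infty\big(u-\min\{u,n_\xi(S)\}\big)\,d\xi.\qquad∎$$

**The rule.** Let $R=1/\varepsilon$. A *table* has cells $(\ell,i)\in[R]\times[k]$, ordered lexicographically. Given $Z$, enumerate all choices of:

- a multiple $v$ of $\varepsilon U$ in $[0,5^pU]$;
- for each $i$, a multiple $b_i$ of $\delta$ in $[0,U]$;
- for each cell, a multiple $w_{\ell,i}$ of $\delta$ in $[0,5^pU]$.

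For each choice, let $u\le|B|$ be largest with $g_u(\emptyset)\le v$, and write $g=g_u$. Fill the cells in order with stars $(s_{\ell,i},P_{\ell,i})$, as follows.

Let $\tau$ be uniform on $[R]^k$. At cell $(\ell,i)$, define
$$V_{\ell,i}=\{s_{\tau_j,j}:\ j\ne i\text{ and }(\tau_j,j)\text{ precedes }(\ell,i)\},$$
$$\mathrm{gain}_{\ell,i}(s)=\mathbb E_\tau\big[g(V_{\ell,i})-g(V_{\ell,i}\cup\{s\})\big].$$
These depend only on earlier cells. The expectation is computed exactly by enumerating $\tau$.

Let $G=\{s\in F_i:\mathrm{gain}_{\ell,i}(s)\ge w_{\ell,i}\}$. If $G$ is empty, abandon this table. Otherwise put $\mathrm{Best}(G,b_i,Z')$ in the cell, where $Z'$ is the union of $Z$ and the client sets in earlier cells of this table.

For every completed table and every $\tau\in[R]^k$, list the proposal $(s_{\tau_i,i},P_{\tau_i,i})_{i\in[k]}$.

This rule is deterministic and has size $H=(k/\varepsilon)^{O(k/\varepsilon)}$. It can be evaluated in time $(k/\varepsilon)^{O(k/\varepsilon)}n^{O(1)}$.

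**Lemma 11.** If the regions are settled on $B$, this rule is $\alpha$-good for $\alpha=1+(3^p-1)/e$.

*Proof.* Fix $Z\supseteq B$. Put $u^*=|O\cap B|$ and $c_B=c(O\cap B)$.

*Choice of $v$.* We have $g_{u^*}(S^*)\le c_B$, and Lemma 5 gives $g_{u^*}(\emptyset)\le(3+\varepsilon)^pc_B+\varepsilon U$. Let $v$ be $g_{u^*}(\emptyset)$ rounded up to a multiple of $\varepsilon U$. Then $v\le5^pU$ and $u\ge u^*$.

Adding facilities does not increase any order statistic. Hence
$$g_u(S^*)-g_{u^*}(S^*)\le g_u(\emptyset)-g_{u^*}(\emptyset)\le\varepsilon U.$$
It follows that
$$g(\emptyset)\le(3+\varepsilon)^pc_B+2\varepsilon U,\qquad g(S^*)\le c_B+\varepsilon U. \tag{5}$$

*Choice of $b$ and $w$.* Let $b_i$ be $c(O_i\setminus B)$ rounded up to a multiple of $\delta$. This is at most $U$, since $U$ is a multiple of $\delta$. Cell by cell, let $w_{\ell,i}$ be $\mathrm{gain}_{\ell,i}(o_i)$ rounded down to a multiple of $\delta$. This is in range, because all gains lie in $[0,v]$.

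With these choices, $o_i\in G$ at every cell of column $i$. So the table is completed, and
$$\mathrm{gain}_{\ell,i}(s_{\ell,i})\ge\mathrm{gain}_{\ell,i}(o_i)-\delta. \tag{6}$$

Every star of the table occurs in a listed proposal, so $B\subseteq Z'\subseteq Z^+$ at every cell. By (3), all proposals of this table satisfy (P1). They also satisfy (P2), since $\sum_ib_i\le c(O\setminus B)+k\delta$.

*Property (P3).* For $0\le\ell\le R$, let
$$S_\ell=\{s_{\tau_i,i}:\tau_i\le\ell\},\qquad \mu_\ell=\mathbb E\,g(S_\ell).$$
Insert the facilities of $S_R$ in cell order. Cell $(\ell,i)$ is used exactly when $\tau_i=\ell$, which has probability $\varepsilon$. In that event, the facilities already inserted form $V_{\ell,i}$, which is independent of $\tau_i$. Therefore
$$\mu_{\ell-1}-\mu_\ell=\varepsilon\sum_i\mathrm{gain}_{\ell,i}(s_{\ell,i}).$$

We always have $V_{\ell,i}\subseteq S_\ell$. Lemma 10 thus gives
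$$\sum_i\mathrm{gain}_{\ell,i}(o_i)\ge\mathbb E\big[g(S_\ell)-g(S_\ell\cup S^*)\big]\ge\mu_\ell-g(S^*).$$

Put $\zeta=c_B+2\varepsilon U$. Combining the last two displays with (5) and (6) yields $\mu_{\ell-1}-\mu_\ell\ge\varepsilon(\mu_\ell-\zeta)$. Equivalently,
$$\mu_\ell-\zeta\le\frac{\mu_{\ell-1}-\zeta}{1+\varepsilon}.$$

Let $\beta=(1+\varepsilon)^{-1/\varepsilon}\le(1+\varepsilon)/e$. Using $\mu_0=g(\emptyset)$, (5) and $c_B\le U$, we obtain
$$\mu_R\le\zeta+\beta\big((3+\varepsilon)^p-1\big)c_B\le\alpha c_B+O(\varepsilon U).$$

Some $\tau$ has $g(S_R)\le\mu_R$. The set $S_R$ meets every region, so $d(x,S_R)\le\varphi(x)$ for all $x$. Thus $g(S_R)$ is the true cost of serving $u\ge u^*$ clients of $B$ from $S_R$. Any $u^*$ of them form the set $X$ required in (P3). ∎

Apply Proposition 9 with $\sigma=1$. Since $I=O((k/\varepsilon)\log(k/\varepsilon))$, inequality (2) bounds the running time by
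$$(HLk/\varepsilon)^{O(I)}n^{O(1)}\le2^{O((k/\varepsilon)^2\log^2(k/\varepsilon))}n^{O(1)}.$$
This proves Theorem 1. ∎

## 7. Approximation schemes

An instance has *sample bound* $q(\cdot)$ if the following holds for all $\gamma\in(0,1)$, $o\in F$, $\Lambda>0$ and nonempty $W\subseteq C\cap\mathrm{Ball}(o,\Lambda)$. With probability at least $1/2$, independent uniform samples $x_1,\dots,x_{q(\gamma)}$ from $W$ satisfy:

> **(S)** If $s\in F\cap\mathrm{Ball}(o,\Lambda)$ and $d(x_j,s)\le d(x_j,o)+\gamma\Lambda$ for all $j$, then $d(x,s)\le d(x,o)+4\gamma\Lambda$ for all but at most $\gamma|W|$ clients $x\in W$.

**Lemma 12.** Each class in Theorem 2 has a sample bound $q(\gamma)=\mathrm{poly}(\kappa,1/\gamma)$.

*Proof.* Scale so that $\Lambda=1$.

(a) Cover $\mathrm{Ball}(o,1)$ by at most $(2/\gamma)^\kappa$ balls of radius $\gamma$. For each center $z$ of this cover, let
$$E_z=\{x\in W:d(x,z)>d(x,o)+3\gamma\}.$$
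By a union bound, with probability at least $1/2$, a sample of size $O(\kappa\gamma^{-1}\log(2/\gamma))$ hits every $E_z$ larger than $\gamma|W|$.

Suppose $s$ violates the conclusion of (S), and choose $z$ with $d(s,z)\le\gamma$. Then $|E_z|>\gamma|W|$, so some $x_j$ lies in $E_z$. This sample has $d(x_j,s)>d(x_j,o)+2\gamma$, so $s$ violates the hypothesis too.

(b) Let $r(x)=\gamma(\lceil d(x,o)/\gamma\rceil+1)$. It lies between $d(x,o)+\gamma$ and $d(x,o)+2\gamma$, and it takes at most $3/\gamma$ values on $W$. Put $E_s=\{x\in W:d(x,s)>r(x)\}$.

Restricted to clients with a common value of $r$, these sets are complements of balls. So the family $\{E_s\}$ has VC-dimension at most $V=3\kappa/\gamma$. The net theorem [16] states that, with probability at least $1/2$, a sample of size $O(V\gamma^{-1}\log(2V/\gamma))$ hits every member larger than $\gamma|W|$. If $s$ satisfies the hypothesis of (S), then $E_s$ is not hit, so $|E_s|\le\gamma|W|$.

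(c) Translate so that $o=0$. Put
$$h_s(x)=\|x-s\|^2-(\|x\|+\gamma)^2=\big\langle(x,\|x\|,1),\,(-2s,-2\gamma,\|s\|^2-\gamma^2)\big\rangle.$$
The two vectors have norms at most $\sqrt3$ and $3$. Let $f_s(x)$ be $h_s(x)/\gamma^2$ clipped to $[0,1]$.

We use the standard Rademacher bound, obtained by symmetrization and contraction [3, 20]. Consider a fixed $\Gamma$-Lipschitz function of an inner product between a data vector of norm at most $a$ and a parameter vector of norm at most $b$. For $q$ samples, the expected supremum over parameters of the true mean minus the sample mean is $O(\Gamma ab/\sqrt q)$.

Here this bound is $O(\gamma^{-2}/\sqrt q)$. The supremum is nonnegative, because $f_o=0$. For a suitable $q=O(\gamma^{-6})$, Markov's inequality shows that it is at most $\gamma$ with probability at least $1/2$.

If $s$ satisfies the hypothesis of (S), then $f_s$ vanishes on the sample, so its mean on $W$ is at most $\gamma$. Since $f_s(x)=1$ whenever $\|x-s\|>\|x\|+4\gamma$, property (S) follows. ∎

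**The rule.** Put $\gamma=\varepsilon^{p+1}/4$ and $q=q(\gamma)$. At a given state, make the following random choices once, independently for each $i$.

1. Choose $b_i$ uniformly among the multiples of $\delta$ in $[0,U]$.
2. With probability $1/2$, or always if $B=\emptyset$, set $G_i=F_i$ and skip steps 3 and 4.
3. Draw $y_1,\dots,y_q$ independently with $\mathrm{Sample}(B)$. For each $j$, divide the interval $[\min_{s\in F_i}d(y_j,s),\max_{s\in F_i}d(y_j,s)]$ into $\lceil2/\gamma\rceil$ equal parts. Let $r_j$ be the right endpoint of a uniformly chosen part.
4. Set $G_i=F_i\cap\bigcap_j\mathrm{Ball}(y_j,r_j)$. If this is empty, set $G_i=F_i$.

On input $Z$, the rule lists the single proposal
$$(s_i,P_i)=\mathrm{Best}(G_i,b_i,Z\cup P_1\cup\dots\cup P_{i-1}),\qquad i=1,\dots,k.$$

**Lemma 13.** If $B$ has width $N\ge1$ and the regions are settled on $B$, this rule is $1$-good with probability at least $(NLk/\varepsilon)^{-O(kq)}$.

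*Proof.* Fix $i$, and write
$$X_i=O_i\cap B,\quad \Delta=\Delta_i,\quad \Lambda=\Delta/\varepsilon,\quad W=X_i\cap\mathrm{Ball}(o_i,\Lambda).$$
For $s\in F_i$ put $\mathrm{exc}_s(x)=\max\{0,d(x,s)-d(x,o_i)\}$, which is at most $\Delta$.

We claim that, with probability at least $(NLk/\varepsilon)^{-O(q)}$, we have $o_i\in G_i$ and
$$\sum_{x\in W}\mathrm{exc}_s(x)^p\le\varepsilon^p\big(\delta+2|W|\Delta^p\big)\quad\text{for all }s\in G_i. \tag{7}$$

If $|W|\Delta^p\le\varepsilon^p\delta$, the choice $G_i=F_i$ works. Otherwise $W\ne\emptyset$, $\Lambda>0$ and $U/|W|<(k/\varepsilon)\Lambda^p$. In this case, condition on step 3 being executed.

Lemma 4(a), with $\eta=(\varepsilon/k)(\gamma/8)^p$, gives a map $\pi$ that moves each point of $W$ by at most $\gamma\Lambda/4$. The law of $(y_1,\dots,y_q)$ is pointwise at least $(\eta/(4NL))^q$ times the law of $(\pi(x_1),\dots,\pi(x_q))$, where the $x_j$ are independent and uniform in $W$. So, with probability at least $\frac12(\eta/(4NL))^q$, we have $y_j=\pi(x_j)$ for all $j$, for some tuple satisfying (S) with $o=o_i$.

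Each interval in step 3 contains $d(y_j,o_i)$ and has length at most $2\Delta\le\Lambda$. Hence, with conditional probability at least $\lceil2/\gamma\rceil^{-q}$,
$$d(y_j,o_i)\le r_j\le d(y_j,o_i)+\gamma\Lambda/2\quad\text{for all }j.$$
Then $o_i\in G_i$, and every $s\in G_i$ satisfies
$$d(x_j,s)\le\gamma\Lambda/4+r_j\le d(x_j,o_i)+\gamma\Lambda.$$
By (S), $\mathrm{exc}_s(x)\le4\gamma\Lambda\le\varepsilon\Delta$ for all but at most $\gamma|W|\le\varepsilon^p|W|$ clients of $W$. This proves the claim.

Assume (7). For $x\in X_i\setminus W$ we have $\mathrm{exc}_s(x)\le\Delta\le\varepsilon\,d(x,o_i)$. Settledness gives $|X_i|\Delta^p\le3^pc(X_i)+\delta$, by treating $W_i(B)$ and the rest of $X_i$ separately. Therefore
$$\sum_{x\in X_i}\mathrm{exc}_s(x)^p\le O(\varepsilon^p)\,(c(X_i)+\delta).$$
By Minkowski's inequality, every $s\in G_i$ satisfies
$$\sum_{x\in X_i}d(x,s)^p\le(1+O(\varepsilon))\,(c(X_i)+\delta). \tag{8}$$

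With the probability stated in the lemma, the claim holds for every $i$, and every $b_i$ equals $c(O_i\setminus B)$ rounded up to a multiple of $\delta$. This event does not depend on $Z$. On it, (3) gives (P1) and the budgets give (P2). Summing (8) over $i$ gives (P3) with $X=O\cap B$ and $\alpha=1$. ∎

**Proof of Theorem 2.** Apply Proposition 9 with $H=1$, $N=ILk$ and $\sigma=(Lk/\varepsilon)^{-O(kq)}$. Repeat the algorithm $\lceil n\sigma^{-I}\rceil$ times and return the best solution. The failure probability is at most $e^{-n}$.

The total time is $(Lk/\varepsilon)^{O(kqI)}n^{O(1)}$. By (2) and Lemma 12, this is $2^{\mathrm{poly}(k,1/\varepsilon,\kappa)}n^{O(1)}$. ∎

**Proof of Corollary 3.** Let $F$ consist of all averages of $1/\varepsilon$ clients, with repetitions allowed. Then $|F|\le|C|^{1/\varepsilon}$. We show that restricting centers to $F$ loses a factor of at most $1+\varepsilon$. For $p=2$ this is the sampling argument of Inaba, Katoh and Imai [18].

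Let $X$ be a nonempty cluster with optimal center $o$ and cost $\Phi=\sum_{x\in X}\|x-o\|^p$, where $p\in\{1,2\}$. If $o\in X$, then $o\in F$. Otherwise put $\omega_x=\|x-o\|^{p-2}$ and $\omega=\sum_x\omega_x$.

First-order optimality gives $\sum_x\omega_x(x-o)=0$. By concavity of $t\mapsto t^{p/2}$, every $s$ satisfies
$$\sum_x\|x-s\|^p\le\Phi+\frac p2\sum_x\omega_x\big(\|x-s\|^2-\|x-o\|^2\big)=\Phi+\frac p2\,\omega\|s-o\|^2.$$

Let $s$ be the average of $1/\varepsilon$ independent clients drawn with probabilities $\omega_x/\omega$. Then $\mathbb E\|s-o\|^2=\varepsilon\Phi/\omega$, so some $s\in F$ serves $X$ at cost at most $(1+\varepsilon)\Phi$. Now apply Theorem 2(c). ∎

## 8. What remains open

Under Gap-ETH, Theorem 1 determines the approximability of metric $k$-median and $k$-means with outliers when $k$ is the only parameter. It does not determine their polynomial-time approximability. Its dependence on $k$ is also larger than the $(k/\varepsilon)^{O(k)}$ known without outliers. In the continuous Euclidean case, we do not know whether the factor $|C|^{O(1/\varepsilon)}$ is necessary; see [10] for the parameterized complexity of Euclidean $k$-means without outliers.
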